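\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\bigbreak}

\begin{document}

\begin{center}
{\Large\bf Optimal domain for totally positive kernel operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\narrower\noindent\small\textbf{Abstract.} We describe the optimal domain of the integral operators on the half line whose kernel is, up to a constant, totally positive of order two. For a weighted $L^q$ target, this domain is an $\ell^q$-sum of weighted $L^1$-spaces. We characterize the two-weight $L^p$--$L^q$ inequality for all these operators, the Laplace transform among them, when $1<p<\infty$ and $0<q<\infty$. For $p<q$ we prove a Muckenhoupt type criterion for a much larger class, which contains every semialgebraic kernel.\par}

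\section{Introduction}

Let $K\colon\R^+\times\R^+\to[0,\infty)$ be a Borel function, and let $T=T_K$ be the operator
$$
Tf(x)=\int_0^\infty K(x,y)f(y)\,dy .
$$
The kernel $x^{-1}\chi_{(0,x)}(y)$ gives the Hardy operator $S$, and $e^{-xy}$ gives the Laplace transform. As a target we take a \emph{Banach function ideal lattice} ($BFIL$) $X$ on $\R^+$. This is a Banach space of measurable functions whose unit ball contains, together with $g$, every measurable $f$ with $|f|\le|g|$. We assume that $X$ contains a strictly positive function. The \emph{optimal domain} of $T$ is
$$
[T,X]=\{f:\ T|f|\in X\},\qquad \|f\|_{[T,X]}=\|\,T|f|\,\|_X .
$$
A $BFIL$ $Y$ is mapped into $X$ exactly when $Y\subset[T,X]$. Thus, a description of $[T,L^q(w)]$ contains every weighted inequality for $T$ with this target.

Optimal domains of kernel operators were studied by Curbera and Ricker \cite{CR} and by Delgado \cite{D}, under conditions that exclude $S$. Delgado and Soria \cite{DS} treated $S$ by other means. They showed that $[S,X]$ is a weighted $L^1$-space for a class of minimal Lorentz spaces $X$, and that this fails for $X=L^{p,q}$, $q>1$ (see also \cite{CR2}). For $X=L^q$ it is an $\ell^q$-sum of weighted $L^1$-spaces, a basic instance of the blocking technique \cite{GE}.

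The inclusion $L^p(v)\subset[T,L^q(w)]$ has been characterized one class of kernels at a time. The Hardy operator is treated in \cite{Mu,Br,Ma,SS}, and between lattices in \cite{Be}. Volterra kernels with Oinarov's condition are treated in \cite{BK,O,St}, and for $q<1$ in \cite{Lai,Kr}. See \cite{HS,SU} for variable limits of integration, \cite{An} for the Stieltjes transform, and \cite{KK,SW} for potentials. The proofs rest on the particular structure of each kernel, and finding criteria without Oinarov's condition is a well-known problem (see \cite{KP}). For the Laplace transform, Bloom \cite{Bl} gave necessary conditions and sufficient ones. As far as we know, no characterization for arbitrary weights was available.

In Section~\ref{hardy} we identify the property behind the Hardy theory. The operator $T$ can be reduced to diagonal blocks of rank one precisely when $K$ is totally positive of order two up to a constant (Theorem~\ref{blocks}). This describes $[T,X]$ for every $BFIL$ $X$. In Section~\ref{leb} we compute $[T,L^q(w)]$ for these kernels (Theorem~\ref{domain}), and solve the two-weight problem for all $1<p<\infty$ and $0<q<\infty$ (Theorem~\ref{twoweight}). In Section~\ref{finite} we drop total positivity and assume only that the quotients $K(\cdot,y)/K(\cdot,y')$ oscillate a bounded number of times. We show that a single condition of Muckenhoupt type still characterizes boundedness for $p<q$ (Theorem~\ref{order}). For that larger class the condition is not sufficient when $p=q$, and we do not solve the problem for $p\ge q$.

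\section{Optimal domain and kernels of Hardy type}\label{hardy}

We say that $K$ is of \emph{Hardy type} if, for some $\kappa\ge1$,
\begin{equation}\label{tp}
K(x,y')K(x',y)\le\kappa\,K(x,y)K(x',y'),\qquad x<x',\quad y<y'.
\end{equation}
For $\kappa=1$ this is total positivity of order two \cite{Ka}. The class is stable under transposition, products, positive powers, multiplication by $a(x)b(y)$, and passage to an equivalent kernel. Our arguments use only the order of the variables. They also apply, therefore, if \eqref{tp} holds after reversing the order of one of them. We write $A\approx B$ if $A/C\le B\le CA$, with $C$ depending only on the structural constants and the exponents, and we set $0\cdot\infty=0$.

\begin{example}{\rm
(a) The characteristic function of $\{a(x)\le y\le b(x)\}$, with $a,b$ nondecreasing, satisfies \eqref{tp} with $\kappa=1$. So do $(x+y)^{-\alpha}$, $\alpha>0$, and $k(x-y)$ with $k$ log-concave, such as the heat kernel. The same holds for $e^{-xy}$ after reversing one variable.

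(b) An Oinarov kernel vanishes for $y>x$ and satisfies $K(x,y)\approx K(x,z)+K(z,y)$ for $y\le z\le x$. The left side of \eqref{tp} is then zero unless $y<y'\le x<x'$. In that case it is at most a constant times
$$
K(x,y')K(x',y')+K(x,y')K(y',y)\le C\,K(x,y)K(x',y').
$$
Hence these kernels are of Hardy type, also with variable limits.}
\end{example}

The next lemma is the basis of this section and the following one. It shows that a family of probability densities of Hardy type carries its own length. In this length, every member is bounded below on an interval of fixed size and has exponential tails.

\begin{lemma}\label{key}
Let $D\subset\R^+$ be a Borel set, and let $\rho_x(y)$, $x\in D$, be a jointly Borel family of probability densities on $\R^+$ satisfying \eqref{tp}. Put $\eps=1/(2+2\kappa)$ and $\theta=\eps/\kappa$. There are a Borel function $m\colon\R^+\to[0,\infty]$, countably many disjoint compact intervals $J_j$, points $y_j\in J_j$, and a partition of $D$ into Borel sets $I_j$ (possibly empty) with the following properties, where
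$$
d(y,y')=\Big|\int_y^{y'}m\Big|,\qquad d_j(y)=d(y,y_j).
$$
\begin{itemize}
\item[(a)] If $J_j$ lies to the left of $J_k$, then $I_j$ lies to the left of $I_k$.
\item[(b)] $\int_{J_j}m=\eps/2$, and $\rho_x\ge\theta m$ on $J_j$ for every $x\in I_j$.
\item[(c)] $\int e^{\theta d_j}\rho_x\le4$ for every $x\in I_j$.
\item[(d)] $\sum_je^{-\eta d_j(y)}\le C(\kappa,\eta)$ for all $y$ and all $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_x(y)=\int_0^y\rho_x$. If $x'>x$, integrating \eqref{tp} in $y'$ gives $\rho_{x'}(y)(1-F_x(y))\le\kappa\rho_x(y)$. If $x'<x$, integrating in the smaller of the two $y$-variables gives $\rho_{x'}(y)F_x(y)\le\kappa\rho_x(y)$. Let $m$ be the least upper bound of the family $(\rho_x)$ modulo null sets, which is the pointwise supremum of a countable subfamily. Then, for every $x\in D$,
\begin{equation}\label{clock}
\rho_x\le m\ \text{ a.e.},\qquad m\,\min(F_x,1-F_x)\le\kappa\rho_x\ \text{ everywhere}.
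\end{equation}

Define the nondecreasing function
$$
c(x)=\sup\{y:\ F_{x'}(y)\le1/2\text{ for some }x'\in D,\ x'\le x\}.
$$
For $x'<x$, integration of \eqref{tp} in both $y$-variables gives $(1-F_{x'})F_x\le\kappa F_{x'}(1-F_x)$. Thus $F_{x'}(y)\le1/2$ implies $F_x(y)\le\kappa/(1+\kappa)=1-2\eps$. It follows that $c(x)$ is finite and
$$
2\eps\le1/2\le F_x(c(x))\le1-2\eps .
$$
By \eqref{clock}, $|F_x(y)-F_x(c(x))|\le d(y,c(x))$. Using \eqref{clock} again, we get
\begin{equation}\label{near}
\rho_x(y)\ge\theta m(y)\qquad\text{if }d(y,c(x))\le\eps .
\end{equation}

Suppose now that $y>c(x)$ and $F_x(y)<1$. On $[c(x),y]$ we have $\min(F_x,1-F_x)\ge2\eps(1-F_x)$, so $2\theta m\le F_x'/(1-F_x)$ a.e. there. Integrating, $2\theta d(y,c(x))\le-\log(1-F_x(y))$. The case $y<c(x)$, $F_x(y)>0$ is symmetric. Since $F_x$ is uniformly distributed with respect to $\rho_x\,dy$,
\begin{equation}\label{tail}
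\int e^{\theta d(y,c(x))}\rho_x(y)\,dy\le\int_0^1\frac{du}{\sqrt{\min(u,1-u)}}=2\sqrt2 .
\end{equation}

Let $\{J_j\}$ be a maximal family of disjoint compact intervals with $\int_{J_j}m=\eps/2$, and pick $y_j\in J_j$. If $d_j(y)\le t$, then $J_j$ lies in the interval $\{d(\cdot,y)\le t+\eps/2\}$, on which $m$ has integral at most $2t+\eps$. Hence there are at most $2+4t/\eps$ such indices, and (d) follows.

On the interval where $y\ge c(x)$ and $F_x(y)\le1-\eps$, the function $m$ is integrable by \eqref{clock}, with integral at least $\eps$. So there is a compact interval $H_x$, with left endpoint $c(x)$, such that $\int_{H_x}m=\eps/2$. By maximality $H_x$ meets some $J_j$. Every such $J_j$ lies in $\{d(\cdot,c(x))\le\eps\}$, so there are finitely many. Put $x$ in $I_j$ if $J_j$ is the leftmost one.

This $J_j$ is also the leftmost member of the family whose right endpoint is at least $c(x)$. As $c$ is nondecreasing, (a) holds and the sets $I_j$ are Borel. Finally, (b) follows from \eqref{near}, and (c) from \eqref{tail}, because $2\sqrt2\,e^{\theta\eps}\le4$.
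\end{proof}

A \emph{block kernel} is a countable sum $L(x,y)=\sum_ja_j(x)b_j(y)$, with $a_j,b_j\ge0$ Borel, subject to the following condition. For $j\ne k$, the sets $\{a_j>0\}$ and $\{b_j>0\}$ lie both to the left, or both to the right, of $\{a_k>0\}$ and $\{b_k>0\}$, respectively.

\begin{theorem}\label{blocks}
(a) Let $K$ be of Hardy type and let $C=8\kappa(1+\kappa)^2$. For every Borel function $f\colon\R^+\to[0,\infty)$ there is a block kernel $L\le K$ such that
$$
T_Lf(x)\le Tf(x)\le C\,T_Lf(x)\qquad\text{whenever }Tf(x)<\infty .
$$

(b) Conversely, let the functions $K(x,\cdot)$ be locally integrable, and let the conclusion of (a) hold for some $C$. Then \eqref{tp} holds with $\kappa=4C^2$, for all $x<x'$ and almost all $y<y'$.
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{key} to $\rho_x(y)=K(x,y)f(y)/Tf(x)$ on $D=\{0<Tf<\infty\}$, and discard the indices for which $I_j$ is empty. Let $a_j=Tf\,\chi_{I_j}$. Let $b_j=\theta m/f$ on $J_j\cap\{f>0\}$, and $b_j=0$ elsewhere. By (a) and (b) of the lemma, $L=\sum a_jb_j$ is a block kernel, $L\le K$, and $m=0$ on $J_j\cap\{f=0\}$. Hence $T_Lf=(\theta\eps/2)\,Tf=Tf/C$ on $D$.

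(b) Take compact intervals $B$ and $B'$, with $B$ to the left of $B'$, and put $\alpha=T\chi_B$, $\beta=T\chi_{B'}$. By Lebesgue's differentiation theorem, it suffices to prove that $\beta(x)\alpha(x')\le4C^2\alpha(x)\beta(x')$. If this fails, there is $t>0$ with
$$
t\beta(x)>2C\alpha(x),\qquad \alpha(x')>2Ct\beta(x').
$$
Let $L$ correspond to $f=\chi_B+t\chi_{B'}$, and let $j,k$ be the indices with $a_j(x)>0$ and $a_k(x')>0$. Then
$$
a_j(x)\int_Bb_j\le\alpha(x)<\frac{Tf(x)}{2C}\le\frac{a_j(x)}2\Big(\int_Bb_j+t\int_{B'}b_j\Big),
$$
so $\int_Bb_j<t\int_{B'}b_j$. In the same way, $t\int_{B'}b_k<\int_Bb_k$. Thus $j\ne k$, the set $\{b_j>0\}$ meets $B'$, and the set $\{b_k>0\}$ meets $B$. This is impossible, since $x<x'$.
\end{proof}

\begin{corollary}
Let $K$ be of Hardy type and let $X$ be any $BFIL$. If $T|f|$ is finite a.e., then $f\in[T,X]$ if and only if $T_L|f|\in X$ for all block kernels $L\le K$, and
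$$
\|f\|_{[T,X]}\approx\sup_{L\le K}\Big\|\sum_ja_j\int|f|\,b_j\Big\|_X .
$$
\end{corollary}

\section{Optimal domain for weighted Lebesgue spaces}\label{leb}

In this section $K$ is of Hardy type, and $0\le w<\infty$, $0<v<\infty$ are Borel weights. The blocks in Theorem~\ref{blocks} depend on $f$. When the target is $L^q(w)$, a single partition serves for all functions.

\begin{theorem}\label{domain}
Let $1\le q<\infty$, and suppose that $V(y)=\|K(\cdot,y)\|_{L^q(w)}$ is finite a.e. There is a countable partition of $\{0<V<\infty\}$ into sets $E_j$, which are its intersections with disjoint intervals, such that for all $f$,
$$
\|f\|_{[T,L^q(w)]}\approx\Big(\sum_j\Big(\int_{E_j}|f|\,V\Big)^q\Big)^{1/q}.
$$
The constants depend only on $\kappa$ and $q$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key}, with the variables interchanged and with constant $\kappa^q$, to
$$
\rho_y(x)=K(x,y)^qw(x)/V(y)^q,\qquad 0<V(y)<\infty .
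$$
We obtain a partition $\{E_j\}$ in the variable $y$, and intervals $J_j$ in the variable $x$. For $f\ge0$ put
$$
c_j=\int_{E_j}fV,\qquad u_j(x)=\int_{E_j}\rho_y(x)^{1/q}f(y)V(y)\,dy .
$$
Then $w^{1/q}\,Tf=\sum_ju_j$ a.e. By (b), $u_j\ge c_j(\theta m)^{1/q}$ on $J_j$, and so
$$
\int(Tf)^qw\ge\sum_j\int_{J_j}u_j^q\ge\frac{\theta\eps}2\sum_jc_j^q .
$$
For the converse, Minkowski's inequality and (c) give $\int u_j^qe^{\theta d_j}\le4c_j^q$. H\"older's inequality and (d) give $(\sum_ju_j)^q\le C\sum_ju_j^qe^{\theta d_j}$. Integrating, we get the result.
\end{proof}

\begin{example}{\rm
Let $w=1$. For the Hardy operator, with $q>1$, the function $m$ in this proof is $(q-1)/x$. For the Laplace transform it is $1/(ex)$. In both cases the sets $E_j$ can be replaced by the dyadic intervals, and $V$ is a multiple of $y^{-1/q'}$ and of $y^{-1/q}$, respectively.

For general $K$ and $w$, and $q>1$, the domain is a weighted $L^1$-space only if finitely many of the $E_j$ have positive measure. Compare this with the result for $[S,L^{p,q}]$ in \cite{DS}.}
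\end{example}

We turn to the two-weight inequality. For $1<p<\infty$ put
$$
\sigma=v^{1-p'},\qquad U(x)=\Big(\int K(x,y)^{p'}\sigma(y)\,dy\Big)^{1/p'},\qquad D=\{0<U<\infty\}.
$$
Thus $U(x)$ is the norm of the functional $f\mapsto Tf(x)$ on $L^p(v)$. For $s\in D$, this norm is attained at the unit vector $f_s=(K(s,\cdot)/U(s))^{p'-1}\sigma$. Set
$$
\Phi(s)=\|Tf_s\|_{L^q(w)}=\frac1{U(s)^{p'-1}}\Big(\int\Big(\int K(x,y)K(s,y)^{p'-1}\sigma(y)\,dy\Big)^qw(x)\,dx\Big)^{1/q}.
$$

\begin{theorem}\label{twoweight}
Let $K$ be of Hardy type, $1<p<\infty$ and $0<q<\infty$. Then $T\colon L^p(v)\to L^q(w)$ is bounded if and only if $U<\infty$ a.e.\ on $\{w>0\}$ and $\mathcal A<\infty$, where
$$
\mathcal A=\sup_{s\in D}\Phi(s)\quad\text{if }p\le q,\qquad
\mathcal A=\Big(\int_D\Phi^{r-q}U^qw\Big)^{1/r}\quad\text{if }q<p,
$$
and $1/r=1/q-1/p$. In that case $\|T\|\approx\mathcal A$, with constants depending only on $\kappa$, $p$ and $q$.
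\end{theorem}

\begin{proof}
We first show that the condition on $U$ is necessary. For each $z$, $w$-almost every point $x$ of the set $\{K(\cdot,z)>0\}$ splits this set into two parts of positive $w$-measure. By Fubini's theorem, for $w$-almost every $x$ with $U(x)>0$ there is a $z$ with $K(x,z)>0$ for which this happens. Fix such $x$ and $z$. Choose $\delta>0$ and sets $H_1\subset(0,x)$, $H_2\subset(x,\infty)$, of positive $w$-measure, on which $K(\cdot,z)\ge\delta$. Let $x_i\in H_i$. Using \eqref{tp} with $x_1$ when $y<z$, and with $x_2$ when $y\ge z$, we get
$$
K(x,y)\le\kappa\delta^{-1}K(x,z)\big(K(x_1,y)+K(x_2,y)\big).
$$
Integrate against $f\ge0$ and take the infimum over $x_1$ and $x_2$. This gives $Tf(x)\le C_x\|Tf\|_{L^q(w)}$. Hence $U(x)<\infty$ if $T$ is bounded.

Assume now that $U<\infty$ a.e.\ on $\{w>0\}$. Apply Lemma~\ref{key} to $\rho_x=K(x,\cdot)^{p'}\sigma/U(x)^{p'}$, $x\in D$, and put
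$$
\beta_j=\|U\chi_{I_j}\|_{L^q(w)},\qquad \eta=\theta/\max(p,p').
$$
Let $r=\infty$ when $p\le q$. Writing $h=fv^{1/p}$, we have $\|h\|_p=\|f\|_{L^p(v)}$ and
$$
Tf(x)=U(x)\int\rho_x^{1/p'}h,\qquad x\in D .
$$
The function $f_s$ corresponds to $h=\rho_s^{1/p}$. We claim that
\begin{equation}\label{disc}
\|T\|\approx\|\beta\|_{\ell^r}.
\end{equation}
Indeed, let $\gamma_j=\|he^{-\eta d_j}\|_p$. By (d), $\|\gamma\|_{\ell^p}\le C\|h\|_p$. By (c) and H\"older's inequality, $|Tf|\le4\gamma_jU$ on $I_j$. Therefore
$$
\|Tf\|_{L^q(w)}\le4\|(\beta_j\gamma_j)\|_{\ell^q}\le C\|\beta\|_{\ell^r}\|h\|_p .
$$
In the other direction, let $h_j=m^{1/p}\chi_{J_j}$. These functions are disjoint, $\|h_j\|_p^p=\eps/2$, and (b) gives
\begin{equation}\label{low}
\int\rho_x^{1/p'}h_j\ge\theta^{1/p'}\eps/2,\qquad x\in I_j .
\end{equation}
Testing on $h=\sum t_jh_j$, with $t_j\ge0$, we get $\|(\beta_jt_j)\|_{\ell^q}\le C\|T\|\,\|t\|_{\ell^p}$. This proves \eqref{disc}.

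If $s\in I_j$, then $\rho_s^{1/p}\ge\theta^{1/p}h_j$, so \eqref{low} gives $\Phi(s)\ge c\beta_j$. In both ranges of exponents it follows that $\mathcal A\ge c\|\beta\|_{\ell^r}$. For $p\le q$ we obviously have $\mathcal A\le\|T\|$, and we are done.

Finally, let $q<p$. For $s\in I_j$ and $x\in I_k$, the inequality $d(y_j,y_k)\le d_j+d_k$, together with (c) and H\"older's inequality, gives
$$
\int\rho_x^{1/p'}\rho_s^{1/p}\le4e^{-\eta d(y_j,y_k)} .
$$
Hence, for $s\in I_j$,
$$
\Phi(s)^q\le4^q\sum_ke^{-q\eta d(y_j,y_k)}\beta_k^q=:\tilde\beta_j^{\,q}.
$$
The matrix in this sum is symmetric and has bounded row sums, by (d). It is therefore bounded on $\ell^{r/q}$, and $\|\tilde\beta\|_{\ell^r}\le C\|\beta\|_{\ell^r}$. By H\"older's inequality,
$$
\mathcal A^r\le\sum_j\tilde\beta_j^{\,r-q}\beta_j^q\le C\|\beta\|_{\ell^r}^r .
$$
In view of \eqref{disc}, the proof is complete.
\end{proof}

For $p=q=2$ the theorem says that it suffices to test $T$ on its reproducing kernels, whatever the weights. For the Laplace transform $\mathcal L$, the inner integrals are values of $\mathcal L\sigma$, and we obtain the following.

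\begin{corollary}
Let $1<p<\infty$, $0<q<\infty$, and suppose that $\mathcal L\sigma(p'x)<\infty$ for a.e.\ $x$ with $w(x)>0$ (this is necessary for boundedness). On $D=\{s:\mathcal L\sigma(p's)<\infty\}$, put
$$
\Phi(s)=\mathcal L\sigma(p's)^{-1/p}\Big(\int_0^\infty\mathcal L\sigma\big(x+(p'-1)s\big)^qw(x)\,dx\Big)^{1/q}.
$$
The norm of $\mathcal L\colon L^p(v)\to L^q(w)$ is equivalent to $\sup_D\Phi$ if $p\le q$, and to
$$
\Big(\int_D\Phi(s)^{r-q}\,\mathcal L\sigma(p's)^{q/p'}w(s)\,ds\Big)^{1/r}\qquad\text{if }q<p .
$$
\end{corollary}

\begin{remark}{\rm
For $K=\chi_{(0,x)}(y)$, the partition $\{I_j\}$ in the last proof is essentially the classical one by the level sets of $\int_0^x\sigma$. For variable limits, the function $c(x)$ of Lemma~\ref{key} plays the role of the fairway of Stepanov and Ushakova \cite{SU}. The new ingredient is the length $m=\sup_x\rho_x$, which makes sense for kernels with no boundary and no additive structure.}
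\end{remark}

\section{Kernels of finite order}\label{finite}

We say that $K$ has \emph{order at most $s$}, with constant $\kappa\ge1$, if there are no $y$, $y'$, $t>0$ and $x_0<x_1<\dots<x_{s+1}$ such that the inequalities
\begin{equation}\label{alt}
K(x,y)>\kappa\,tK(x,y'),\qquad tK(x,y')>\kappa\,K(x,y)
\end{equation}
hold alternately at these points.

\begin{example}{\rm
Kernels of Hardy type have order at most one. Every kernel definable in an o-minimal structure has finite order, because the sets $\{x:K(x,y)>tK(x,y')\}$ then have a uniformly bounded number of components \cite{vdD}. This includes all semialgebraic kernels. By Wilkie's theorem \cite{W}, it also includes every kernel given by a finite formula in $x$ and $y$ that uses the field operations, real powers, $\exp$, $\log$ and inequalities. These kernels need not be monotone, and they may be unbounded near several curves.}
\end{example}

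We will use two combinatorial facts. The first is a theorem of Davenport and Schinzel \cite{DSc}. Suppose that a word in $M$ letters has no equal adjacent letters and no alternating subsequence $a,b,a,b,\dots$ of length $s+2$. Then its length is at most $C(s,\eta)M^{1+\eta}$, for every $\eta>0$.

The second is elementary:
\begin{itemize}
\item[(P)] If a family of compact intervals has at most $N$ pairwise disjoint members, then some set of at most $N$ points meets every member.
\end{itemize}
For finite families, (P) follows by choosing the smallest right endpoint and using induction. The general case follows by compactness.

The next proof uses random sampling in the manner of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{pack}
Let $\gamma$ be a kernel of order at most $s$, with constant $\kappa$, and let $\nu$ be a Borel probability measure on $\R^+$. Let $0<\delta\le1\le\Lambda$, $D\subset\R^+$ and $\lambda\colon D\to(0,\infty)$. Suppose that, for $x\in D$, the sets
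$$
R_x=\{y:\gamma(x,y)\ge\lambda(x)\},\qquad R_x^*=\{y:\gamma(x,y)\ge\lambda(x)/(2\kappa)\}
$$
satisfy $\nu(R_x)\ge\delta$ and $\nu(R_x^*)\le\Lambda\delta$. Then, for $\eta>0$, we can cut $\R^+$ at no more than $C(s,\Lambda,\eta)\delta^{-1-\eta}$ points so that
$$
\nu(R_x^*\cap R_{x'}^*)\ge\delta/2
$$
whenever $x,x'\in D$ lie in the same open interval of the subdivision.
\end{lemma}

\begin{proof}
Call $x,x'\in D$ \emph{far} if $\nu(R_x^*\cap R_{x'}^*)<\delta/2$. By (P), it suffices to bound the number $N$ of disjoint intervals $[x_i,x_i']$ with far endpoints.

Let $M=2+\lfloor1/(4\Lambda\delta)\rfloor$, and choose $y_1,\dots,y_M$ independently with law $\nu$. Say that $k$ \emph{leads} at $x$ if $\gamma(x,y_k)>\kappa\gamma(x,y_l)$ for all $l\ne k$. There is at most one leader at each point.

Let $x,x'$ be far and let $k\ne l$. Both $R_x\setminus R_{x'}^*$ and $R_{x'}\setminus R_x^*$ have measure at least $\delta/2$. Consider the event that $y_k$ belongs to the first set, $y_l$ to the second, and no other sample point to $R_x^*\cup R_{x'}^*$. Its probability is at least
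$$
(\delta/2)^2\big(1-2\Lambda\delta(M-2)\big)\ge\delta^2/8 .
$$
On this event, $k$ leads at $x$ and $l$ leads at $x'$. These events are disjoint for different pairs $(k,l)$. Hence $x$ and $x'$ have leaders, and different ones, with probability at least $M(M-1)\delta^2/8\ge1/(128\Lambda^2)$.

List the leaders at the $2N$ endpoints from left to right, omitting the points with no leader and merging equal adjacent letters. The expected length of this word is at least $N/(128\Lambda^2)$. By \eqref{alt}, with $t=1$, it has no alternating subsequence of length $s+2$. The theorem of Davenport and Schinzel gives $N\le C\Lambda^2M^{1+\eta}$, and $M\le3/\delta$.
\end{proof}

Recall that $X$ has an \emph{upper $q$-estimate} if $\|\sum f_i\|_X\le C(\sum\|f_i\|_X^q)^{1/q}$ for disjoint functions $f_i$. A \emph{lower $p$-estimate} is the reverse inequality, with exponent $p$ \cite[\S1.f]{LT}. We denote by $Y'$ the K\"othe dual of $Y$, and give infinite norm to functions outside a space. For an interval $I$ and $z\in\R^+$, put
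$$
b_{I,z}(y)=\inf\Big\{\frac{K(x,y)}{K(x,z)}:\ x\in I,\ K(x,z)>0\Big\}.
$$
This function, and the sets defined below by quantifying over $x$, are Lebesgue measurable, because analytic sets are.

\begin{theorem}\label{order}
Let $K$ have finite order and let $1\le p<q<\infty$. Let $Y$ be a $BFIL$ with a lower $p$-estimate, and let $X$ be a $BFIL$ with the Fatou property and an upper $q$-estimate. Then $Y\subset[T,X]$ if and only if
$$
A=\sup_{I,\,z}\ \|K(\cdot,z)\chi_I\|_X\,\|b_{I,z}\|_{Y'}<\infty ,
$$
and $\|T\|_{Y\to X}\approx A$. In particular, for $1<p<q<\infty$ and positive weights,
$$
\|T\|_{L^p(v)\to L^q(w)}\approx\sup_{I,\,z}\Big(\int_IK(x,z)^qw(x)\,dx\Big)^{1/q}\Big(\int b_{I,z}^{p'}\,v^{1-p'}\Big)^{1/p'} .
$$
\end{theorem}

\begin{proof}
Since $K(x,z)\chi_I(x)b_{I,z}(y)\le K(x,y)$, we have $A\le\|T\|$. For the converse, fix a Borel function $f\ge0$ with $\|f\|_Y=1$.

After increasing $p$ slightly, still with $p<q$, we may assume that $Y$ is $p$-concave \cite[Theorem 1.f.7]{LT}. Then the map $h\mapsto hf$, from $L^\infty(\{f>0\})$ to $Y$, is $p$-summing \cite[Theorem 1.d.10]{LT}. Pietsch's theorem gives a finitely additive probability $\nu$ on $\{f>0\}$, vanishing on null sets, such that
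\begin{equation}\label{control}
\|f\chi_B\|_Y\le C\nu(B)^{1/p}
\end{equation}
for all measurable $B$. As $Y$ is order continuous, \eqref{control} remains true for the countably additive part of $\nu$, which is $B\mapsto\inf\sum_n\nu(B_n)$, the infimum being over countable partitions of $B$. After normalizing, we may thus assume that $d\nu=\phi f\,dy$ is a probability measure. By \eqref{control}, we can take $0<\phi<\infty$ on $\{f>0\}$. (For $Y=L^p(v)$, simply take $d\nu=f^pv\,dy$.)

Put $\gamma(x,y)=K(x,y)/\phi(y)$ if $f(y)>0$, and $\gamma(x,y)=0$ otherwise. This kernel also has order at most $s$, and $Tf(x)=\int\gamma(x,y)\,d\nu(y)$.

\medskip
\emph{Step 1: one interval.} Let $H$ be an interval, $f(z)>0$, and let $B\subset\{f>0\}$ satisfy $\nu(B)\ge\delta/8$. We claim that
\begin{equation}\label{one}
\gamma(x,y)\ge\frac{\gamma(x,z)}{2\kappa^2}\ \text{ on }H\times B\quad\Longrightarrow\quad
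\|\gamma(\cdot,z)\chi_H\|_X\le CA\,\delta^{-1/p'} .
\end{equation}
Indeed, the hypothesis gives $\phi\le2\kappa^2\phi(z)b_{H,z}$ on $B$. By \eqref{control},
$$
\nu(B)=\int_B\phi f\le C\phi(z)\|b_{H,z}\|_{Y'}\,\nu(B)^{1/p}.
$$
Thus $\phi(z)\|b_{H,z}\|_{Y'}\ge c\delta^{1/p'}$, and \eqref{one} follows from the definition of $A$.

\medskip
\emph{Step 2: decomposition into scales.} For $n\ge1$, let $\lambda_n(x)$ be the largest $t\ge0$ with $\nu\{\gamma(x,\cdot)\ge t\}\ge2^{-n}$. Let $\lambda_n=0$ for $n\le0$. Then $Tf\le\sum_{n\ge1}2^{-n}\lambda_n$. Fix an integer $k$ with $\Lambda:=2^k\ge4\kappa$, and put
$$
D_n=\{x:\ \lambda_n(x)>2\kappa\lambda_{n-k}(x)\}.
$$
Outside $D_n$ we have $2^{-n}\lambda_n\le\frac12\,2^{-(n-k)}\lambda_{n-k}$. Absorbing these terms in each partial sum, we get
\begin{equation}\label{scales}
Tf\le2\sum_{n\ge1}2^{-n}\lambda_n\chi_{D_n}.
\end{equation}
Fix $n$, and write $\delta=2^{-n}$, $\lambda=\lambda_n$, $D=D_n$. On $D$ we have $\lambda/(2\kappa)>\lambda_{n-k}$, so the hypotheses of Lemma~\ref{pack} hold. Let $I$ be one of the resulting open intervals, with $I\cap D\ne\emptyset$.

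\medskip
\emph{Step 3: the estimate on $I$.} We show that
\begin{equation}\label{onI}
\|\lambda\chi_{I\cap D}\|_X\le CA\,\delta^{-1/p'} .
\end{equation}
Pick $x_0\in I\cap D$ and put $Z=R_{x_0}^*$. Then $\nu(Z)\le\Lambda\delta$, and $\nu(Z\cap R_x^*)\ge\delta/2$ for all $x\in I\cap D$. For $z\in Z$ define
$$
G_z=\big\{x\in I\cap D:\ z\in R_x^*,\ \ \nu\{y\in Z:\gamma(x,y)\ge\gamma(x,z)\}\ge\delta/4\big\}.
$$
For a fixed $x$, the points $z\in Z$ that fail the last condition form a set of measure at most $\delta/4$. Hence $\nu\{z\in Z:x\in G_z\}\ge\delta/4$ for $x\in I\cap D$, and therefore
\begin{equation}\label{average}
\lambda\chi_{I\cap D}\le\frac{8\kappa}\delta\int_Z\gamma(\cdot,z)\chi_{G_z}\,d\nu(z).
\end{equation}

Fix $z\in Z$. Say that $y\in Z$ \emph{crosses} an interval $H$ if there are $x,x'\in H$ with
$$
\gamma(x,y)\ge\gamma(x,z)>0,\qquad \gamma(x',y)<\gamma(x',z)/(2\kappa^2).
$$
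These imply the two inequalities \eqref{alt} for $\gamma$, with $t=1/(2\kappa)$. So each $y$ crosses at most $s$ pairwise disjoint intervals. Consequently, among any pairwise disjoint compact intervals, at most $8s\Lambda$ are crossed by a set of measure greater than $\delta/8$. By (P), removing at most $8s\Lambda$ points splits $I$ into open intervals $H$, each crossed by a set of measure at most $\delta/8$.

Suppose that such an $H$ contains a point $x\in G_z$. Let $B$ be the set of $y\in Z$ that satisfy $\gamma(x,y)\ge\gamma(x,z)$ and do not cross $H$. Then $\nu(B)\ge\delta/8$. Since $\gamma(x,z)>0$, the hypothesis of \eqref{one} holds. Adding over these intervals, we get $\|\gamma(\cdot,z)\chi_{G_z}\|_X\le CA\delta^{-1/p'}$. Now \eqref{onI} follows from \eqref{average} and Minkowski's integral inequality, which is valid in $X$ by the Fatou property.

\medskip
\emph{Step 4: summation.} Choose $\eta>0$ with $(1+\eta)/q<1/p$. There are at most $C2^{n(1+\eta)}$ intervals $I$ at scale $n$. By \eqref{scales}, \eqref{onI} and the upper $q$-estimate,
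$$
\|Tf\|_X\le CA\sum_{n\ge1}2^{-n}\,2^{n/p'}\,2^{n(1+\eta)/q}=CA\sum_{n\ge1}2^{-n(1/p-(1+\eta)/q)}\le CA .
$$
\end{proof}

\begin{remark}{\rm
(a) For $K=\chi_{(0,x)}(y)$, the constant $A$ is the one in the conditions of Muckenhoupt and Bradley \cite{Mu,Br}. For Riesz kernels, a criterion of this kind is due to Gabidzashvili and Kokilashvili (see \cite{KK,SW}). The geometric gain in Step~4 when $p<q$ is the one familiar from the Christ--Kiselev lemma \cite{CK}.

(b) Theorem~\ref{order} is false for $p=q$. The kernel $(1+|x-y|)^{-1}$ has finite order and is unbounded on $L^p$, $1<p<\infty$. Suppose that it dominates $a(x)b(y)$, with $\sup a=1$ and $\sup b=\beta>0$. Then, for suitable $x_0$ and $y_0$,
$$
a(x)\le\min\Big(1,\frac2{\beta|x-y_0|}\Big),\qquad b(y)\le\min\Big(\beta,\frac2{|y-x_0|}\Big).
$$
Hence $\|a\|_p\|b\|_{p'}\le C\beta^{-1/p}\beta^{1/p}$, and $A<\infty$.

(c) Some restriction on $K$ is needed for every $1<p<q<\infty$. For large $N$, a random choice gives an $N\times N$ matrix of zeros and ones with at least $N^2/2$ ones and no $k\times k$ submatrix of ones, where $k=\lceil3\log_2N\rceil$. The associated step kernel has norm at least $N^{1/q+1/p'}/2$ from $L^p$ to $L^q$. Its minorants of rank one have norm at most $kN^{\max(1/q,1/p')}$. Placing such kernels along the diagonal, suitably normalized, we obtain an unbounded operator with $A<\infty$.}
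\end{remark}

\end{document}
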